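\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Criteria for uniqueness of entire solutions]{Necessary and sufficient conditions for uniqueness of entire solutions to quasilinear equations of $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the continuous functions $f>0$ for which the problem
\[
-\dv\A(x,\nabla u)=\sigma f(u)+\mu,\quad u>0\quad\text{in }\R^n,\qquad \liminf_{|x|\to\infty}u=0,
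\]
has at most one $\A$-superharmonic solution for all nonnegative measures $\sigma,\mu$ that vanish on sets of zero $p$-capacity, $1<p<n$. No reachability or energy condition is imposed on the solutions. For each homogeneous operator of order $p$, the criterion consists of three conditions on $\phi=f^{1/(p-1)}$. If $\phi$ is concave, they reduce to $\int_0^1dt/\phi(t)<\infty$ and $\limsup_{t\to\infty}\phi(2t)/\phi(t)<2$. For uniformly monotone homogeneous operators, including the $p$-Laplacian, $\mu$ may be an arbitrary nonnegative locally finite measure.

Without homogeneity, uniqueness holds for all operators of order $p$ if and only if $f$ is nonincreasing and $p\ge n-1$. When $\sigma=0$, it holds for every operator if $\mu(B_R)=o(R)$ as $R\to\infty$, and may fail if $\mu(B_R)=O(R)$. This answers a question of Phuc and Verbitsky.
\end{abstract}

\maketitle

\section{Introduction}

We determine the nonlinearities $f$ for which the problem
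\begin{equation}\label{main}
\left\{\begin{array}{l}
-\dv\A(x,\nabla u)=\sigma f(u)+\mu,\quad u>0\quad\text{in }\R^n,\\[2pt]
\displaystyle\liminf_{|x|\to\infty}u=0,
\end{array}\right.
\end{equation}
has at most one solution. Here $1<p<n$, $f$ is a positive continuous function on $(0,\infty)$, and $\sigma,\mu$ are nonnegative measures. The measure $\sigma$ is always \emph{diffuse}, that is, it vanishes on sets of zero $p$-capacity. The operator is monotone of order $p$ with measurable coefficients (see Sec.~\ref{sec2}); the model is the $p$-Laplacian $\Delta_p$. All $\A$-superharmonic solutions are admitted.

Phuc and Verbitsky \cite[Theorem 4.4]{PV} treated the case where $f(t)=t^q$ with $0<q<p-1$, $\mu$ is diffuse, and $\A$ is homogeneous. They proved uniqueness among \emph{reachable} solutions. These are the solutions that are limits of entire solutions with compactly supported Riesz measures dominated by their own. We remove the restriction to reachable solutions and find the exact class of nonlinearities. Put $\phi=f^{1/(p-1)}$ and consider the following conditions.
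\begin{itemize}
\item[(F1)] The function $\phi(t)/t$ is strictly decreasing on $(0,\infty)$.
\item[(F2)] For every $\lambda>1$, $\ \limsup_{t\to\infty}\phi(\lambda t)/\phi(t)<\lambda$.
\item[(F3)] For every sequence $\tau_j>0$, the recursion
\[
y_{j+1}=y_j-\tau_j\,\phi(y_j),\qquad j=0,1,2,\dots,
\]
has at most one positive solution such that $y_j\to0$.
\end{itemize}
Our main result, Theorem \ref{thm-main}, is that \emph{for each homogeneous $\A$, problem \eqref{main} has at most one solution for all diffuse $\sigma,\mu$ if and only if {\rm(F1)--(F3)} hold}. If $\A$ is also uniformly monotone, as $\Delta_p$ is, the same conditions give uniqueness for arbitrary $\mu$.

Condition (F3) is a discrete form of the Osgood condition
\begin{equation}\label{osgood}
\int_0^1\frac{dt}{\phi(t)}<\infty .
\end{equation}
Given (F1), the two are equivalent when $\phi$ is concave or convex near the origin, but not in general (Proposition \ref{prop-osgood}). Thus for $f(t)=t^q$, $q\in\R$, uniqueness holds exactly when $q<p-1$. For $f(t)=t^{p-1}\log^a(1+1/t)$ it holds exactly when $a>p-1$. At infinity, on the other hand, no logarithmic gain over $t^{p-1}$ is sufficient.

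We also settle what happens without homogeneity. By Theorem \ref{thm-nonhom}, \emph{uniqueness holds for all operators of order $p$ and all diffuse $\sigma,\mu$ if and only if $f$ is nonincreasing and $p\ge n-1$}. This is of interest already for $\sigma=0$. It was left open in \cite[Sec.~3]{PV} whether every solution with a diffuse datum $\mu$ is then the minimal one; this was proved there for finite $\mu$, and under additional conditions on the solution. We show in Sec.~\ref{sec3} that the answer is positive if $\A$ is homogeneous or if $\mu(B_R)=o(R)$ as $R\to\infty$. The latter condition is automatic when $p\ge n-1$. For every $p<n-1$ we give a counterexample with $\mu(B_R)=O(R)$.

In bounded domains, conditions of type (F1) go back to Krasnoselskii \cite{Kra}, Brezis and Oswald \cite{BO}, and D\'iaz and Sa\'a \cite{DS}. For $p=2$ and $f(t)=t^q$, bounded entire solutions were shown to be unique by Brezis and Kamin \cite{BK}, who also used the substitution $u\mapsto\int_0^udt/\phi(t)$ that lies behind \eqref{osgood}. For $0<q<p-1$, existence criteria and bilateral estimates are due to Cao and Verbitsky \cite{CV} and Verbitsky \cite{Ver}. Our proof of Theorem \ref{thm-comp-f} adapts a potential estimate from \cite{Ver}, and the scaling argument of \cite{Kra, PV}.

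Uniqueness of renormalized solutions \cite{DMOP} with general finite measure data in bounded domains was proved recently by De Filippis, Kuusi and Mingione \cite{DKM} for a class of operators with $p>2$, and by Hara \cite{Ha} for $\Delta_p$. Our treatment of the singular part of $\mu$ in Lemma \ref{lem-cacc} follows their ideas: an integrable density that controls the gradient of the ratio of two solutions, a choice of good radii, and differentiation with respect to the singular measure. We include a proof because we need a local one-sided statement. This is the only place where uniform monotonicity is used, and we make no claim about singular $\mu$ without it. The behavior at infinity is handled by Lemma \ref{lem-aver}, which extracts coercivity from homogeneity and monotonicity alone.

\section{$\A$-superharmonic functions and Riesz measures}\label{sec2}

Let $1<p<n$ and $p'=p/(p-1)$. Let $\A\colon\R^n\times\R^n\to\R^n$ be measurable in $x$ and continuous in $\xi$. We always assume that, for some $0<\alpha\le\beta$ and a.e.\ $x$,
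\begin{equation}\label{structure}
\begin{gathered}
\A(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad|\A(x,\xi)|\le\beta|\xi|^{p-1},\\
[\A(x,\xi_1)-\A(x,\xi_2)]\cdot(\xi_1-\xi_2)>0\quad\text{for }\xi_1\ne\xi_2 .
\end{gathered}
\end{equation}
We call $\A$ \emph{homogeneous} if
\begin{equation}\label{hom}
\A(x,\lambda\xi)=\lambda^{p-1}\A(x,\xi),\qquad\lambda>0 .
\end{equation}
These are the hypotheses of \cite{PV}. We call $\A$ \emph{uniformly monotone} if for every ball $B$ and every $\ep>0$ there is $c>0$ such that, for a.e.\ $x\in B$,
\begin{equation}\label{unif}
[\A(x,\xi_1)-\A(x,\xi_2)]\cdot(\xi_1-\xi_2)\ge c\,(|\xi_1|+|\xi_2|)^p
\end{equation}
whenever $|\xi_1-\xi_2|\ge\ep(|\xi_1|+|\xi_2|)$. By compactness, every homogeneous $\A$ that does not depend on $x$ is uniformly monotone. We write $B_R=B(0,R)$, and $\zeta$ always denotes a nonnegative Lipschitz function with compact support.

Let $\Sh$ be the class of nonnegative $\A$-superharmonic functions in $\R^n$. For $u\in\Sh$, put $Du=\lim_{k\to\infty}\nabla\min\{u,k\}$. The Riesz measure $\omega[u]=-\dv\A(x,Du)$ is nonnegative and locally finite. It splits as $\omega_0[u]+\omega_s[u]$, where $\omega_0[u]$ is diffuse and $\omega_s[u]$ is carried by a set of zero $p$-capacity. An inequality between measures \emph{on a set} refers to their restrictions to that set.

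We use the following known facts, which do not require \eqref{hom}; see \cite{HKM, KKT, TW} and \cite[Secs.~2, 3]{PV}. The class $\Sh$ is closed under minima. Each $u\in\Sh$ is finite quasi-everywhere, and its truncations are quasicontinuous and lie in $W^{1,p}_{\rm loc}(\R^n)$. Either $u\equiv0$ or $u>0$, and $\inf u=\liminf_{|x|\to\infty}u$. An inequality between two $\A$-superharmonic functions that holds a.e.\ holds everywhere.

Fix $s\in(1,\frac n{n-1})$. If $B$ is a ball of radius $r$ and $u\ge0$ is $\A$-superharmonic in $2B$, then the weak Harnack and Caccioppoli inequalities give, for $0<b<\frac{n(p-1)}{n-p}$,
\begin{equation}\label{harnack}
\fint_Bu^b\le C\big(\inf_Bu\big)^b,\qquad
\Big(\fint_B|Du|^{(p-1)s}\Big)^{1/s}\le Cr^{1-p}\big(\inf_Bu\big)^{p-1}.
\end{equation}
If $u>0$, then also $\log u\in W^{1,p}(B)$ and $\fint_B|\nabla\log u|^p\le Cr^{-p}$.

For a measure $\omega\ge0$, put
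\[
\W_r\omega(x)=\int_r^\infty\Big(\frac{\omega(B(x,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}t,\qquad\W\omega=\W_0\omega .
\]
By the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM} and by \cite[Lemma 3.1]{CV}, every $u\in\Sh$ satisfies
\begin{equation}\label{wolff}
u(x)-\inf u\approx\W\omega[u](x),\qquad\inf_{B(x,r)}u-\inf u\approx\W_r\omega[u](x),
\end{equation}
with constants depending only on $n,p,\alpha,\beta$.

By \cite{KKT}, each $u\in\Sh$ is a local renormalized solution, and $\omega_s[u]$ is carried by $\{u=\infty\}$. Thus
\begin{equation}\label{ren1}
\int\A(x,Du)\cdot\nabla\varphi\,dx=\int\varphi\,d\omega_0[u]
\end{equation}
for every bounded quasicontinuous $\varphi\in W^{1,p}(\R^n)$ that has compact support and vanishes on $\{u\ge k\}$ for some $k$. Moreover,
\begin{equation}\label{ren2}
\frac1m\,\chi_{\{m<u<2m\}}\,\A(x,Du)\cdot Du\,dx\to\omega_s[u]\quad\text{weakly as }m\to\infty .
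\end{equation}
Let $\theta\ge0$ be a nonincreasing Lipschitz function. Taking $\varphi=(\theta(u)-\theta(k))_+\zeta$ in \eqref{ren1} and letting $k\to\infty$, we get
\begin{equation}\label{energy}
\int|\theta'(u)|\,|Du|^p\zeta\,dx\le\frac\beta\alpha\,\theta(0)\int|Du|^{p-1}|\nabla\zeta|\,dx .
\end{equation}
In particular, $k^{-1}\int_{\{u<k\}}|Du|^p\zeta$ is bounded in $k>0$.

\begin{lemma}\label{lem-local}
{\rm(i)} If $u,v\in\Sh$, then $\omega[\min\{u,v\}]\ge\omega[u]$ on $\{u<v\}$.

{\rm(ii)} Assume \eqref{hom}, and let $v\in\Sh$ be positive. Let $H\ge0$ be concave, nondecreasing and piecewise affine on $(0,\infty)$, with corners $k_j$ that do not accumulate in $(0,\infty)$. Put $d_j=H'(k_j-)^{p-1}-H'(k_j+)^{p-1}$. Then $H(v)\in\Sh$, and
\[
\omega[H(v)]=H'(\infty)^{p-1}\omega[v]+\sum_jd_j\,\omega[\min\{v,k_j\}]\ \ge\ H'(v+)^{p-1}\omega[v].
\]
\end{lemma}

\begin{proof}
(i) Use $\varphi=\zeta\min\{1,\,k(\min\{v,k\}-\min\{u,k\})_+\}$ in \eqref{ren1} for $u$ and for $\min\{u,v\}$. The left-hand sides agree, since $\nabla\varphi=0$ a.e.\ outside $\{u<v\}$. Letting $k\to\infty$ shows that the diffuse parts of the two measures agree on $\{u<v\}$. The measure $\omega_s[u]$ does not charge this set.

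(ii) Since $v$ is locally bounded away from zero, $H(\min\{v,k\})$ is locally a minimum of finitely many functions $av+a'$ with $a\ge0$. Letting $k\to\infty$ gives $H(v)\in\Sh$. The formula follows from $\A(x,DH(v))=H'(v+)^{p-1}\A(x,Dv)$ and
\[
H'(t+)^{p-1}=H'(\infty)^{p-1}+\sum_jd_j\chi_{\{t<k_j\}} .
\]
The inequality follows from (i).
\end{proof}

Below, $h_m(t)=\min\{1,(2-t/m)_+\}$. For a pair $u,v\in\Sh$ we write
\[
G=|Du|+|Dv|,\qquad X=\A(x,Du)-\A(x,Dv),\qquad P=X\cdot(Du-Dv)\ge0 .
\]

\begin{lemma}\label{lem-id}
Let $u,v\in\Sh$ and $w=u-v$. Let $\eta\colon\R\to[0,1]$ be nondecreasing, Lipschitz and piecewise $C^1$, with $\eta(0)=0$. Then there is a locally finite signed measure $\kappa\ll\omega_s[u]$ such that, for all $\zeta$,
\begin{equation}\label{identity}
\int\eta'(w)P\zeta+\int\eta(w)X\cdot\nabla\zeta=\int\eta(w)\zeta\,d(\omega_0[u]-\omega_0[v])+\int\zeta\,d\kappa .
\end{equation}
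Moreover, with $C=C(p,\alpha,\beta)$,
\begin{equation}\label{dissip}
\int\eta'(w)P\zeta\le C\int G^{p-1}|\nabla\zeta| .
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi=h_m(u)\eta(w)\zeta$ vanishes outside $\{v<u<2m\}$, and it does not change if $u$ and $v$ are truncated at level $2m$. So it is admissible in \eqref{ren1} for both $u$ and $v$. Subtracting the two equations gives
\[
\int h_m(u)\big[\eta'(w)P\zeta+\eta(w)X\cdot\nabla\zeta\big]=\int\varphi\,d(\omega_0[u]-\omega_0[v])+\int k_m\zeta ,
\]
where $k_m=m^{-1}\chi_{\{m<u<2m\}}\,\eta(w)\,X\cdot Du$. By H\"older's inequality,
\[
\int|k_m|\zeta\le C\Big(\frac1m\int_{\{m<u<2m\}}|Du|^p\zeta\Big)^{1/p}\Big(\frac1m\int_{\{v<u<2m\}}G^p\zeta\Big)^{1/p'} .
\]
By \eqref{energy}, this is at most $C\int G^{p-1}|\nabla\zeta|$. Hence a subsequence of $k_m\,dx$ converges weakly to a measure $\kappa$. By \eqref{ren2}, $|\int\zeta\,d\kappa|\le C_B(\int\zeta\,d\omega_s[u])^{1/p}$ for all $\zeta\le1$ supported in a fixed ball $B$. Thus $\kappa\ll\omega_s[u]$. Monotone and dominated convergence now give \eqref{identity}. Since $\int\zeta\,d\omega[u]\le\beta\int G^{p-1}|\nabla\zeta|$, we also get \eqref{dissip}.
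\end{proof}

\section{Quasilinear equations with measure data in the entire space}\label{sec3}

In this section we prove two comparison principles, one with and one without homogeneity, and show that the second is sharp. Fix $\gamma\in(0,p-1)$ so small that
\begin{equation}\label{gamma}
(1+\gamma)(p-1)\le b:=\frac{n(p-1-\gamma)}{n-p},
\end{equation}
and let $\eta(t)=1-(1+t_+)^{-\gamma}$.

\begin{theorem}[Comparison principle]\label{thm-comp}
Let $\A$ be homogeneous. Suppose that $u,v\in\Sh$, $\inf u=0$, and
\begin{equation}\label{order}
\omega_0[u]\le\omega_0[v]\ \text{ on }\{u>v\},\qquad\omega_s[u]\le\omega_s[v].
\end{equation}
If $\omega_s[u]\ne0$, assume also that $\A$ is uniformly monotone. Then $u\le v$.
\end{theorem}

We may assume that $u>0$. We may also assume that $v\ge1$, since we can apply the result to $u/c$ and $v/c+1$ and let $c\downarrow0$. These assumptions and those of the theorem are in force in the next two lemmas. For $1\le\lambda\le2$, let $X_\lambda$ and $P_\lambda$ be the quantities $X$ and $P$ for the pair $u,\lambda v$, and let $E_\lambda=\{u>\lambda v\}$.

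\begin{lemma}\label{lem-aver}
If $1\le\lambda'<\lambda''\le2$, then $\int_{\lambda'}^{\lambda''}P_\lambda\,d\lambda\ge c\,(\lambda''-\lambda')^4\,G^p$ a.e., where $c=c(p,\alpha)>0$.
\end{lemma}

\begin{proof}
By \eqref{hom}, $P_\lambda=a_0+a_1\lambda+a_2\lambda^{p-1}+a_3\lambda^p$ with $a_0\ge\alpha|Du|^p$ and $a_3\ge\alpha|Dv|^p$. Let $\rho=(\lambda''/\lambda')^{1/4}$, and let $T$ be the operator $F(\lambda)\mapsto F(\rho\lambda)$. Then
\begin{align*}
(T-\rho)(T-\rho^{p-1})(T-\rho^p)P_\lambda&=(1-\rho)(1-\rho^{p-1})(1-\rho^p)\,a_0,\\
(T-1)(T-\rho)(T-\rho^{p-1})P_\lambda&=(\rho^p-1)(\rho^p-\rho)(\rho^p-\rho^{p-1})\,a_3\lambda^p .
\end{align*}
Since $P_\lambda\ge0$, it follows that $(\rho-1)^3(a_0+a_3)\le C\sum_{k=0}^3P_{\rho^k\lambda}$ for $\lambda'<\lambda<\rho\lambda'$. Integrate over this interval, and note that $\rho-1\approx\lambda''-\lambda'$.
\end{proof}

\begin{lemma}\label{lem-cacc}
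For all but countably many $\lambda\in(1,2)$, and all $\zeta$,
\begin{equation}\label{cacc}
\int_{E_\lambda}u^{-1-\gamma}P_\lambda\,\zeta\le C\int_{E_\lambda}G^{p-1}|\nabla\zeta|,\qquad C=C(p,\beta,\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-id} to $u$ and $\lambda v$, and call the resulting measure $\kappa_\lambda$. By \eqref{order}, the first term on the right of \eqref{identity} is nonpositive. Since $\lambda v\ge1$, we have $\eta'(u-\lambda v)\ge\gamma u^{-1-\gamma}$ on $E_\lambda$. So it suffices to show that $\kappa_\lambda\le0$. If $\omega_s[u]=0$, then $\kappa_\lambda=0$. We therefore assume \eqref{unif}, and set
\[
\nu=\omega[u]+\omega[v],\qquad t=u/v,\qquad\tau=\max\{1,\min\{t,2\}\}\in W^{1,p}_{\rm loc}(\R^n).
\]

\emph{Step 1. The ratio is nearly constant near singular points.} Use \eqref{dissip} for $u$ and $\lambda v$, with $\min\{1,(\cdot)_+/\ep\}$ in place of $\eta$, and integrate over $1<\lambda<2$. At a given point, the values of $\lambda$ that contribute lie in $(t-\ep/v,\,t)$. Letting $\ep\to0$, we deduce from Fatou's lemma that
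\[
Q:=\chi_{\{1<t<2\}}\,P_t/v\in L^1_{\rm loc}(\R^n).
\]
Let $S$ be the set of points $x$ such that $u(x)=v(x)=\infty$ and $\int_{B(x,r)}Q=o(\nu(B(x,r)))$ as $r\to0$. It has zero capacity. By \eqref{order} and the Besicovitch differentiation theorem \cite[Ch.~2]{Mat}, it carries $\omega_s[u]$.

Fix $x\in S$ and let $B=B(x,r)$, $r\le1$. On $\{1<t<2\}$ we have $\nabla\tau=(Du-tDv)/v$, and elsewhere $\nabla\tau=0$ a.e. So \eqref{unif} gives, for every $\ep>0$,
\[
|\nabla\tau|^p\le(2\ep)^p\big(|\nabla\log u|+|\nabla\log v|\big)^p+C_\ep\,Q\,v^{1-p}\quad\text{a.e.\ in }B .
\]
By \eqref{wolff}, $(3v)^{p-1}\ge(u+v)^{p-1}\ge c\,r^{p-n}\nu(B)$ on $B\cap\{1<t<2\}$. Hence
\[
r^p\fint_B|\nabla\tau|^p\le C\ep^p+\frac{C_\ep}{\nu(B)}\int_BQ .
\]
By Poincar\'e's inequality, the mean oscillation of $\tau$ over $B(x,r)$ tends to $0$ as $r\to0$.

\emph{Step 2. Good radii.} For the same $x$, put
\[
B^j=B(x,2^{-j}),\qquad a_j=\inf_{B^j}u+\inf_{B^j}v,\qquad w_j=\big(2^{j(n-p)}\nu(B^j)\big)^{\frac1{p-1}} .
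\]
By lower semicontinuity $a_j\to\infty$, and by \eqref{wolff} $a_j\le C_x+C\sum_{i=1}^jw_{i+1}$. Hence $a_j-a_{j-1}\le2Cw_{j+1}$ for infinitely many $j$. For these $j$, we apply \eqref{harnack} to $u-\inf_{B^{j-1}}u$ and $v-\inf_{B^{j-1}}v$, and obtain
\begin{equation}\label{good}
\Big(\fint_{B^j}G^{(p-1)s}\Big)^{1/s}\le C\,2^{j(n-1)}\nu(B^{j+1}).
\end{equation}
By Step 1, we can select a sequence $J_x$ of such $j$ and a number $\ell(x)\in[1,2]$ such that $\fint_{B^j}|\tau-\ell(x)|\to0$ along $J_x$.

Let $\lambda\in(1,2)$, $\lambda\ne\ell(x)$. Put $e=1$ if $\lambda<\ell(x)$, and $e=0$ otherwise. Since $u-\lambda v=v(t-\lambda)$ and $\inf_{B^j}v\to\infty$, we have
\begin{equation}\label{const}
\fint_{B^j}|\eta(u-\lambda v)-e|^{s/(s-1)}\to0\quad\text{along }J_x .
\end{equation}

\emph{Step 3. Differentiation.} Consider the diffuse measure
\[
\rho_\lambda=\eta'(u-\lambda v)P_\lambda\,dx+\omega_0[u]+\lambda^{p-1}\omega_0[v].
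\]
Let $\zeta_j$ be radial about $x$ and nonincreasing, equal to $1$ on $B^{j+1}$ and to $0$ outside $B^j$, with $|\nabla\zeta_j|\le C2^j$. By \eqref{order},
\[
\int X_\lambda\cdot\nabla\zeta_j=\int\zeta_j\,d(\omega[u]-\lambda^{p-1}\omega[v])\le\int\zeta_j\,d\omega_0[u].
\]
Therefore \eqref{identity}, \eqref{good} and \eqref{const} give, along $J_x$,
\begin{equation}\label{small}
\int\zeta_j\,d(\kappa_\lambda-\rho_\lambda)\le\int|\eta(u-\lambda v)-e|\,|X_\lambda|\,|\nabla\zeta_j|=o\Big(\int\zeta_j\,d\nu\Big).
\end{equation}
Let $S_\lambda$ be the Borel set of points of $S$ at which the derivative of $\kappa_\lambda-\rho_\lambda$ with respect to $\nu$ exists and is positive. Each $\zeta_j$ is an average of characteristic functions of balls centered at $x$. So \eqref{small} shows that $x\in S_\lambda$ is possible only if $\lambda=\ell(x)$. The sets $S_\lambda$ are thus pairwise disjoint, and $\nu(S_\lambda)=0$ for all but countably many $\lambda$. Now $\kappa_\lambda\ll\nu$, $\kappa_\lambda$ is carried by $S$, and $\rho_\lambda(S)=0$. Hence $\kappa_\lambda\le0$ for these $\lambda$.
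\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
Integrating \eqref{cacc} in $\lambda$ and using Lemma \ref{lem-aver}, we find
\begin{equation}\label{degiorgi}
(\lambda''-\lambda')^4\int_{E_{\lambda''}}u^{-1-\gamma}G^p\zeta\le C\int_{E_{\lambda'}}G^{p-1}|\nabla\zeta|,\qquad1\le\lambda'<\lambda''\le2 .
\end{equation}
Both \eqref{degiorgi} and \eqref{harnack} are invariant under dilations. So they hold for $u(R\,\cdot)$ and $v(R\,\cdot)$, $R\ge1$, which we again denote by $u$ and $v$.

We use De Giorgi's iteration. Fix $\delta\in(0,1)$, and let
\[
\lambda_j=1+\delta(1-2^{-j}),\qquad r_j=1+2^{-j},\qquad F_j=E_{\lambda_j}\cap B_{r_j},
\]
\[
I_j=\int_{F_j}G^{p-1},\qquad Y_j=\int_{F_j}u^{-1-\gamma}G^p,\qquad Z_j=\int_{F_j}u^b .
\]
Let $\zeta_j$ be a standard cutoff function between $B_{r_{j+1}}$ and $B_{r_j}$. The constants $C$ and $L$ below may depend on $\delta$, but not on $j$ or $R$. On $F_j$ we have $u\ge1$. So \eqref{degiorgi}, H\"older's inequality and \eqref{gamma} give
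\begin{equation}\label{it1}
Y_{j+1}\le CL^jI_j,\qquad I_j\le Y_j^{1/p'}Z_j^{1/p}.
\end{equation}
The Sobolev function $\zeta_j\,h_m(u)\,u^{-(1+\gamma)/p}(u-\lambda_jv)_+$ vanishes outside $F_j$. The $p$-th power of its gradient is at most $C(u^{-1-\gamma}G^p+2^{jp}u^b)$, uniformly in $m$. On $F_{j+1}$ we have $u-\lambda_jv\ge c\,\delta2^{-j}u$. Hence Sobolev's inequality gives, as $m\to\infty$,
\begin{equation}\label{it2}
Z_{j+1}\le CL^j(Y_j+Z_j)^{\frac n{n-p}} .
\end{equation}
The sequences $Y_j$ and $Z_j$ are nonincreasing. Put $U_j=Y_j+Z_j$. If $U_1\le1$, then \eqref{it1} and \eqref{it2} yield
\[
U_{j+2}\le CL^j\,U_j^{1+\frac1{n-p}},\qquad j\ge1 .
\]
So $U_j\to0$ provided $U_1$ is below a threshold that does not depend on $R$ (see \cite[Lemma 7.1]{Giu}).

As $R\to\infty$, $\inf_{B_2}u\to0$ and $\inf_{B_2}v$ stays bounded. By \eqref{harnack}, $|F_0|\le Z_0\to0$, and then
\[
Y_1\le CI_0\le C|F_0|^{1-1/s}\to0 .
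\]
So for all large $R$ we have $Z_j\to0$. In the original variables this says that $u\le(1+\delta)v$ a.e.\ in $B_R$. Let $R\to\infty$ and then $\delta\to0$.
\end{proof}

We now drop the homogeneity assumption.

\begin{theorem}\label{thm-growth}
Let $\A$ satisfy \eqref{structure} only. Suppose that $u,v\in\Sh$, $\inf u=0$, $\omega[u]$ is diffuse, and $\omega[u]\le\omega[v]$ on $\{u>v\}$. If
\begin{equation}\label{growth}
\omega[u](B_R)=o(R)\quad\text{as }R\to\infty,
\end{equation}
then $u\le v$. Condition \eqref{growth} holds automatically if $p\ge n-1$.
\end{theorem}

\begin{proof}
By \eqref{wolff}, $\omega[u](B_R)=o(R^{n-p})$, which gives the last assertion. By Lemma \ref{lem-local}(i), we may replace $v$ with $\min\{u,v\}$, and so assume that $v\le u$. Suppose that $E=\{u>v+c\}$ has positive measure for some $c>0$. Constants below may depend on $c$. Lemma \ref{lem-id}, with $w=u-v-c$, gives
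\begin{equation}\label{flux0}
\int_E\eta'(w)P\zeta\le C\int_EG^{p-1}|\nabla\zeta| .
\end{equation}

We claim that $P>0$ on a subset of $E$ of positive measure. Otherwise $Du=Dv$ a.e.\ in $E$. The gradient of $h_m(u)\eta(w)$ is then bounded by $m^{-1}|Du|\chi_{\{u<2m\}}$, which tends to $0$ in $L^p_{\rm loc}$ by \eqref{energy}. So $\eta(w)$ is a.e.\ equal to a constant, which is positive because $|E|>0$. This gives $u\ge c$, contrary to $\inf u=0$.

Taking radial functions $\zeta$ in \eqref{flux0}, we thus find $c_0>0$ such that
\begin{equation}\label{flux}
\int_{E\cap\partial B_r}G^{p-1}\ge c_0\quad\text{for a.e.\ large }r .
\end{equation}

Let $R=2^j$, and put
\[
a_j=\inf_{B_R}u+\inf_{B_R}v,\qquad\delta_j=a_{j+2}-a_{j+3},\qquad m_j=R^{n-1-p}\delta_j^{p-1}.
\]
Then $a_j\downarrow0$ and $\sum\delta_j<\infty$. Moreover, $m_j\to0$. This is clear if $p\ge n-1$. If $p<n-1$, it follows from \eqref{growth} and the bound $\delta_j\le a_j\le C\,\W_R\omega[u](0)$.

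Let $\tilde u=u-\inf_{B_{8R}}u$, and define $\tilde v$ similarly. Apply \eqref{harnack} to $\tilde u$ and $\tilde v$ on $B_{4R}$, and use \eqref{energy} with $\theta(t)=(c+t)^{-\gamma}$. This gives
\[
\int_{B_{2R}}\Big(\frac{|Du|^p}{(c+u)^{1+\gamma}}+\frac{|Dv|^p}{(c+v)^{1+\gamma}}+\frac{\tilde u^{p-1}}{R^p}\Big)\le CRm_j .
\]
Put $\vartheta=(p-1-\gamma)/p$ and $\psi=(u^\vartheta-(c/2)^\vartheta)_+$. Then $|\nabla\psi|^p\le C(c+u)^{-1-\gamma}|Du|^p$, and $\psi^p\le C\tilde u^{p-1}$ in $B_{2R}$ for large $j$. Hence there is $r\in(R,2R)$ such that \eqref{flux} holds, $\psi\in W^{1,p}(\partial B_r)$, and
\begin{equation}\label{sphere}
\int_{E\cap\partial B_r}u^{-1-\gamma}G^p+\int_{\partial B_r}\big(|\nabla\psi|^p+r^{-p}\psi^p\big)\le Cm_j .
\end{equation}
On $E$ we have $\psi\ge Cu^\vartheta$ and $\psi\ge c_1$ for some $C,c_1>0$. By \eqref{gamma}, it follows that $u^{(1+\gamma)(p-1)}\le C(\psi/c_1)^k$ on $E$ for every $k\ge np/(n-p)$, with $C$ independent of $k$. So \eqref{flux}, \eqref{sphere} and H\"older's inequality give
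\begin{equation}\label{contra}
c_0\le C\,m_j^{1/p'}\Big(\int_{\partial B_r}(\psi/c_1)^k\Big)^{1/p}.
\end{equation}

If $p<n-1$, take $k=(n-1)p/(n-1-p)$. By \eqref{sphere} and Sobolev's inequality on the sphere, the last integral is at most $Cm_j^{k/p}$. This contradicts \eqref{contra} for large $j$.

If $p\ge n-1$, we use the inequality $\|\cdot\|_{L^k}\le Ck^{1/p'}\|\cdot\|_{W^{1,p}}$, $k\ge p$, on the unit sphere. It is Trudinger's inequality \cite{Tr} for $p=n-1$, and follows from Morrey's inequality for $p>n-1$. With $k=j$, it gives
\[
\int_{\partial B_r}(\psi/c_1)^j\le C\,2^{j(n-1)}(Cj\delta_j)^{j/p'} .
\]
Since $\sum\delta_j<\infty$, we have $j\delta_j\to0$ along a subsequence, and the right-hand side tends to $0$ along it. This again contradicts \eqref{contra}.
\end{proof}

The next theorem shows that $o(R)$ cannot be replaced with $O(R)$ in \eqref{growth}, and that homogeneity cannot be omitted from Theorem \ref{thm-comp}.

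\begin{theorem}\label{thm-example}
Let $1<p<n-1$. There exist $\A$ satisfying \eqref{structure}, and a measure $\mu\ge0$ with bounded continuous density and $\mu(B_R)=O(R)$, such that \eqref{main} with $\sigma=0$ has two distinct bounded Lipschitz solutions.
\end{theorem}

\begin{proof}
Write $x=(x',x_n)$ and $A_p(\xi)=|\xi|^{p-2}\xi$. Let
\[
v(x)=(1+|x'|^{p'})^{-\frac{n-1-p}p},\qquad\mu=-\Delta_pv=c\,(1+|x'|^{p'})^{-1-\frac{n-1}{p'}} .
\]
The density of $\mu$ is integrable in $x'$, so $\mu(B_R)=O(R)$. Fix $z\in\R^{n-1}$ with $|z|=2$, and put $\varphi(x')=(1-|x'-z|)_+$. For small $\ep>0$, define
\[
u=v+\ep\,\varphi(x')\,(3+\arctan x_n),\qquad Y=\ep^2\varphi(x')\,e_n .
\]
Both $u$ and $v$ are positive and tend to $0$ as $|x'|\to\infty$, and $\dv Y=0$. It suffices to construct $\A$ such that, a.e.,
\begin{equation}\label{prescribe}
\A(x,\nabla v)=A_p(\nabla v),\qquad\A(x,\nabla u)=A_p(\nabla v)+Y .
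\end{equation}

Outside the set $\{0<|x'-z|<1\}$ we take $\A=A_p$. For $x$ in this set, put $\xi_0=\nabla v(x)$ and $d=\nabla u(x)-\xi_0$. Then $\xi_0$ stays in a compact subset of $\R^n\setminus\{0\}$. Also $\ep\le|d|\le6\ep$, $|Y|\le\ep|d|$, and $Y\cdot d>0$. The matrix
\[
M=|d|^{-2}\big(Y\otimes d-d\otimes Y+(Y\cdot d)I\big)
\]
satisfies $Md=Y$ and $|M|\le3\ep$, and its symmetric part is positive definite. Let
\[
N(\xi)=\tfrac1p|\xi|^p-\tfrac1p|\xi_0|^p-A_p(\xi_0)\cdot(\xi-\xi_0)\ge0 .
\]
Choose $\delta>0$, independent of $x$ and $\ep$, so small that $|\xi|\ge|\xi_0|/2$ and $A_p(\xi_0)\cdot\xi\ge|\xi_0|^p/2$ on the compact set $\{N\le4\delta\}$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $[0,\delta]$ and $\theta=1$ on $[2\delta,\infty)$. Define
\[
\A(x,\xi)=A_p(\xi_0)+\theta(N)\big(A_p(\xi)-A_p(\xi_0)\big)+\big(1-\theta(N/2)\big)M(\xi-\xi_0).
\]
For small $\ep$ we have $N(\xi_0+d)\le\delta$, so \eqref{prescribe} holds.

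On $\{N\ge4\delta\}$ we have $\A=A_p$. On $\{N\le4\delta\}$, $\A$ is bounded and $\A(x,\xi)\cdot\xi\ge c-C\ep$, with constants independent of $x$. This gives the growth conditions in \eqref{structure}. Since $\nabla N=A_p(\xi)-A_p(\xi_0)$, the Jacobian of $\A(x,\cdot)$ on $\{N\le2\delta\}$ is
\[
\theta'(N)\,\nabla N\otimes\nabla N+\theta(N)\,DA_p+M ,
\]
which has positive definite symmetric part. On $\{2\delta\le N\le4\delta\}$ the Jacobian is $DA_p+O(\ep)$, and $DA_p\ge cI$ there. So for small $\ep$ the symmetric part is positive definite at every $\xi\ne0$. Hence $\A(x,\cdot)$ is strictly monotone.
\end{proof}

\begin{remark}
Let $\mu\ne0$ be diffuse, with $\W_1\mu(0)<\infty$. By \cite[Theorems 3.6, 3.10]{PV}, problem \eqref{main} with $\sigma=0$ has a minimal solution, which is its only reachable solution. By Theorems \ref{thm-comp} and \ref{thm-growth}, there is no other solution if $\A$ is homogeneous, if $p\ge n-1$, or if $\mu(B_R)=o(R)$. The solution $u$ in Theorem \ref{thm-example} is not minimal, and hence not reachable.
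\end{remark}

\section{Quasilinear equations with a general source term in $\R^n$}\label{sec4}

Let $f$ be positive and continuous on $(0,\infty)$, and put
\[
\phi=f^{\frac1{p-1}},\qquad g(t)=\frac{\phi(t)}t,\qquad\Lambda(z,y)=\max\Big\{1,\frac{\phi(z)}{\phi(y)}\Big\}.
\]
Let $\mu\ge0$ be locally finite, and let $\sigma\ge0$ be a diffuse Borel measure. A \emph{solution} of \eqref{main} is a positive $u\in\Sh$ with $\inf u=0$ and $\omega[u]=f(u)\sigma+\mu$.

We require local finiteness only of $f(u)\sigma$. If $\liminf_{t\to\infty}f(t)>0$, in particular if $f$ is nondecreasing, this forces $\sigma$ to be locally finite, because $u$ is locally bounded away from zero. For $f(t)=t^q$ with $0<q<p-1$, it is no restriction to assume that $\sigma$ is diffuse \cite[Lemma 3.6]{CV}.

\begin{theorem}[Comparison principle]\label{thm-comp-f}
Let $\A$ be homogeneous, and assume {\rm(F1)--(F3)}. Suppose that $u,v\in\Sh$ are positive, $\inf u=0$, and
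\begin{equation}\label{order-f}
\omega_0[u]\le\Lambda(u,v)^{p-1}\omega_0[v]\ \text{ on }\{u>v\},\qquad\omega_s[u]\le\omega_s[v].
\end{equation}
If $\omega_s[u]\ne0$, assume also that $\A$ is uniformly monotone. Then $u\le v$.
\end{theorem}

\begin{proof}
By (F1), (F2) and continuity,
\begin{equation}\label{theta}
\Theta(\lambda,c):=\sup_{t\ge c}\frac{g(\lambda t)}{g(t)}<1\qquad\text{for all }\lambda>1,\ c>0 .
\end{equation}
In Steps 1 and 2 we assume that $c:=\inf v>0$.

\emph{Step 1. The ratio $u/v$ is bounded.} Iterating \eqref{theta} with $\lambda=2$, we find $a\in(0,1)$ such that $\Lambda(z,y)\le2(z/y)^a$ for $z\ge y\ge c$. Write $\omega=\omega[v]$ and $\nu=\omega[u]=\nu_0+\nu_1$, where $\nu_1$ is the restriction of $\omega_0[u]$ to $\{u>v\}$. By Lemma \ref{lem-local}(i) and \eqref{order-f},
\[
\nu_0\le\omega+\omega[\min\{u,2v\}],\qquad\nu_1\le C(u/v)^{a(p-1)}\omega_0[v].
\]
Thus $\W\nu_0\le Cv$ by \eqref{wolff}. In estimating $\W\nu_1$, we may assume that $\omega\ne0$.

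Fix $x$ with $u(x)+v(x)<\infty$, and let $B=B(x,r)$. For $y\in B\cap\operatorname{supp}\omega$, put
\[
\mathcal M(y)=\sup_{t>0}\frac{\nu(B(y,t)\cap2B)}{\omega(B(y,t))}.
\]
As in \cite{Ver}, we split the integral $\W\nu(y)$ at $t=r$. This gives
\[
u(y)\le C\,\mathcal M(y)^{\frac1{p-1}}\,\W\omega(y)+C\,\W\nu(x)\le C\,\mathcal M(y)^{\frac1{p-1}}v(y)+Cu(x).
\]
Also $v\ge C^{-1}\W_r\omega(x)$ on $B$. The centered maximal function satisfies $\omega(\{\mathcal M>t\})\le C\nu(2B)/t$ \cite[Theorem 2.19]{Mat}. Hence $\int_B\mathcal M^a\,d\omega\le C\omega(B)^{1-a}\nu(2B)^a$, and
\[
\nu_1(B)\le C\,\omega(B)^{1-a}\nu(2B)^a+C\,\omega(B)\Big(\frac{u(x)}{\W_r\omega(x)}\Big)^{a(p-1)} .
\]
Insert this into the definition of $\W\nu_1(x)$. Use H\"older's inequality for the first term. For the second, note that $(r^{p-n}\omega(B))^{1/(p-1)}=-r\,\partial_r\W_r\omega(x)$. We obtain
\[
\W\nu_1(x)\le C\,\W\omega(x)^{1-a}\big(\W\nu(x)^a+u(x)^a\big)\le C\,v(x)^{1-a}u(x)^a .
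\]
Consequently $u(x)\le Cv(x)+Cv(x)^{1-a}u(x)^a$, with $C$ independent of $x$. So $u\le Cv$.

\emph{Step 2. The case $\inf v>0$.} Let $M$ be the least constant such that $u\le Mv$, and suppose that $M>1$. Put
\[
\lambda=\max\{\sqrt M,\ M\,\Theta(\sqrt M,c)\}<M .
\]
On $\{u>\lambda v\}$ we have $\phi(u)/\phi(v)\le Mg(\sqrt M\,v)/g(v)\le\lambda$ quasi-everywhere. Thus the pair $u,\lambda v$ satisfies \eqref{order}, and Theorem \ref{thm-comp} gives $u\le\lambda v$. This contradicts the choice of $M$. So $u\le v$.

\emph{Step 3. A barrier.} Fix $\lambda>1$ and $z_0>y_0=1$. Given $z_j>y_j>0$, put
\[
r_j=\frac{\phi(z_j)}{\phi(y_j)},\qquad L_j(t)=z_j-r_j(y_j-t).
\]
By (F1), $r_j<z_j/y_j$. So $L_j(t)>t$ on $[0,y_j]$. Again by (F1), the inequality
\begin{equation}\label{barrier}
\phi(\lambda L_j(t))\le\lambda r_j\,\phi(t)
\end{equation}
is strict at $t=y_j$. Let $y_{j+1}$ be the largest $t\in(0,y_j)$ at which equality holds, and put $z_{j+1}=L_j(y_{j+1})$. If there is no such $t$, put $y_{j+1}=0$ and stop. When the process continues,
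\[
r_{j+1}>\frac{\phi(\lambda z_{j+1})}{\lambda\,\phi(y_{j+1})}=r_j .
\]

Suppose that the process does not stop, and let $y_j\downarrow y_*$ and $z_j\downarrow z_*$. If $y_*>0$, then passing to the limit in the equality case of \eqref{barrier} gives $\phi(\lambda z_*)=\lambda\phi(z_*)$, contrary to (F1). So $y_*=0$. Both sequences solve the recursion in (F3) with $\tau_j=(y_j-y_{j+1})/\phi(y_j)$. Therefore $z_*>0$.

In either case, define $H=\lambda L_j$ on $[y_{j+1},y_j]$ and $H=\lambda L_0$ on $[1,\infty)$. Then $H$ is concave and piecewise affine, $H(0+)>0$, and $H\le\lambda L_0$. As $z_0\downarrow1$, we have $r_0\to1$. Take $z_0$ so close to $1$ that
\[
\lambda r_0\ge\sqrt\lambda,\qquad z_0\,\Theta(\sqrt\lambda,1)\le r_0 .
\]
Then $H'\ge\sqrt\lambda$ and $H(t)\ge\sqrt\lambda\,t$. For $t\ge1$ we have $H(t)/t\le\lambda z_0$, and hence $\phi(H(t))/\phi(t)\le\lambda z_0\Theta(\sqrt\lambda,1)\le\lambda r_0$. Together with \eqref{barrier}, this shows that
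\[
\Lambda(H(t),t)\le H'(t+)\qquad\text{for all }t>0 .
\]

\emph{Step 4. The general case.} Let $V=H(v)$. Then $V\ge v$ and $\inf V>0$. By Lemma \ref{lem-local}(ii), $\omega_0[V]\ge\Lambda(V,v)^{p-1}\omega_0[v]$ and $\omega_s[V]\ge\omega_s[v]$. Since $\Lambda(u,v)\le\Lambda(u,V)\Lambda(V,v)$, the pair $u,V$ satisfies \eqref{order-f}. By Step 2, $u\le V\le\lambda L_0(v)$. Letting $z_0\downarrow1$ and then $\lambda\downarrow1$, we obtain $u\le v$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm-main}
Let $1<p<n$, and let $\A$ satisfy \eqref{structure} and \eqref{hom}. The following statements are equivalent.
\begin{itemize}
\item[(i)] Problem \eqref{main} has at most one solution for all diffuse $\sigma$ and $\mu$.
\item[(ii)] Conditions {\rm(F1)}, {\rm(F2)} and {\rm(F3)} hold.
\end{itemize}
If $\A$ is uniformly monotone, they are also equivalent to the following.
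\begin{itemize}
\item[(iii)] Problem \eqref{main} has at most one solution for all diffuse $\sigma$ and all nonnegative locally finite $\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
Any two solutions satisfy \eqref{order-f}. So Theorem \ref{thm-comp-f} shows that (ii) implies (i), and also (iii) in the uniformly monotone case. It remains to prove that (i) implies (ii).

By \cite[Theorem 3.10]{PV}, there is $\Gamma\in\Sh$ with $\inf\Gamma=0$ whose Riesz measure is the Dirac mass at the origin. By \eqref{wolff}, $\Gamma\approx|x|^{(p-n)/(p-1)}$, and so $\Gamma$ is $\A$-harmonic away from the origin. For $k>0$, the function $\min\{\Gamma,k\}$ is bounded, and it equals $\Gamma$ near infinity. Hence $\pi_k=\omega[\min\{\Gamma,k\}]$ is a diffuse probability measure, supported on the compact set $\{\Gamma=k\}$.

\emph{Necessity of {\rm(F1)}.} Suppose that $y<z$ and $g(y)\le g(z)$. Then the two equations $af(t)+a'=t^{p-1}$, $t=y,z$, have a solution with $a>0$ and $a'\ge0$. Both $y\min\{\Gamma,1\}$ and $z\min\{\Gamma,1\}$ solve \eqref{main} with $\sigma=a\pi_1$ and $\mu=a'\pi_1$.

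From now on we assume (F1). We shall construct two distinct functions $\Phi,\Psi$ as in Lemma \ref{lem-local}(ii) that vanish at $0$ and whose slopes tend to $0$ at infinity. At points $k_j$, which include all their corners, $(\Phi')^{p-1}$ and $(\Psi')^{p-1}$ will drop by
\begin{equation}\label{drops}
\sigma_jf(\Phi(k_j))\quad\text{and}\quad\sigma_jf(\Psi(k_j)),
\end{equation}
respectively, where $\sigma_j\ge0$. By that lemma, both $\Phi(\Gamma)$ and $\Psi(\Gamma)$ then solve \eqref{main} with $\sigma=\sum_j\sigma_j\pi_{k_j}$ and $\mu=0$.

\emph{Necessity of {\rm(F2)}.} Suppose that $\limsup_{t\to\infty}g(\lambda t)/g(t)=1$ for some $\lambda>1$. Start with $k_{-1}=0$ and $r_0=\sqrt\lambda$. Suppose that $\Phi,\Psi$ are defined on $[0,k_{j-1}]$ and that $r_j\in(1,\lambda)$ is given. Extend them to $[k_{j-1},k_j]$ with slopes $2^{-j/(p-1)}$ and $r_j2^{-j/(p-1)}$, where $k_j>k_{j-1}+1$ is to be chosen. Put $y=\Phi(k_j)$ and $z=\Psi(k_j)$.

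As $k_j\to\infty$, we have $y\to\infty$ and $z/y\to r_j$. Let $y$ run through a sequence along which $g(\lambda y)/g(y)\to1$. Then $g(z)/g(y)\to1$ by (F1), so $f(z)/f(y)\to r_j^{p-1}$. We can therefore fix $k_j$ so that the equation
\[
r_{j+1}^{p-1}=2r_j^{p-1}-f(z)/f(y)
\]
defines a number $r_{j+1}\in(1,\lambda)$. The drops at $k_j$ are then $2^{-j-1}$ and $2^{-j-1}f(z)/f(y)$. So \eqref{drops} holds with $\sigma_j=2^{-j-1}/f(y)$. The slopes tend to $0$, and $\Psi>\Phi$. In this example $\sigma$ has compact support.

\emph{Necessity of {\rm(F3)}.} Let $y_j$ and $z_j$ be two positive solutions of the recursion that tend to $0$, with $z_0>y_0$. Choose $x_0\in(y_0,z_0)$, put $r_0=\phi(x_0)/\phi(y_0)$, and define
\[
x_{j+1}=x_j-r_j(y_j-y_{j+1}),\qquad r_{j+1}=\max\Big\{r_j,\ \frac{x_{j+1}\,g(z_{j+1})}{\phi(y_{j+1})}\Big\}.
\]
We claim that
\begin{equation}\label{induct}
y_j<x_j<z_j,\qquad\frac{x_j\,g(z_j)}{\phi(y_j)}\le r_j<\frac{x_j}{y_j}.
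\end{equation}
By (F1), the inequalities $y_j<x_j<z_j$ imply
\begin{equation}\label{between}
\frac{x_j\,g(z_j)}{\phi(y_j)}<\frac{\phi(x_j)}{\phi(y_j)}<\frac{x_j}{y_j}.
\end{equation}
So \eqref{induct} holds for $j=0$. Assume it for some $j$. The upper bound for $r_j$ gives $x_{j+1}/y_{j+1}>x_j/y_j>\max\{1,r_j\}$. The lower bound gives
\[
x_{j+1}\le x_j\big(1-\tau_jg(z_j)\big)=x_jz_{j+1}/z_j<z_{j+1}.
\]
In view of \eqref{between}, this proves \eqref{induct} for $j+1$. In particular, $x_j\to0$.

Next we choose $\sigma_j\ge0$ so that the numbers
\[
p_j=\Big(\sum_{i\le j}\sigma_if(y_i)\Big)^{\frac1{p-1}},\qquad q_j=\Big(\sum_{i\le j}\sigma_if(x_i)\Big)^{\frac1{p-1}}
\]
satisfy $q_j=r_jp_j$. Take $\sigma_0=1$. If $r_j=r_{j-1}$, take $\sigma_j=0$. Otherwise $r_{j-1}<r_j<\phi(x_j)/\phi(y_j)$ by \eqref{between}, and a suitable $\sigma_j>0$ exists by continuity.

Put $k_j=\sum_{i\ge j}(y_i-y_{i+1})/p_i$. Then $k_j\le y_j/p_0$, so $k_j\downarrow0$. Let $\Phi(k_j)=y_j$ and $\Psi(k_j)=x_j$, with both functions affine between these points and constant on $[k_0,\infty)$. Their slopes on $(k_{j+1},k_j)$ are $p_j$ and $q_j$. So \eqref{drops} holds, and $\Psi>\Phi$. In this example $\sigma$ is locally finite, and both solutions are bounded and tend to $0$ at infinity.
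\end{proof}

The following proposition makes (F3) explicit.

\begin{proposition}\label{prop-osgood}
Assume {\rm(F1)}.
\begin{itemize}
\item[(i)] Condition {\rm(F3)} depends only on the values of $\phi$ near $0$, and it implies \eqref{osgood}.
\item[(ii)] Suppose that, on some interval $(0,a)$, there is a positive concave function $\psi$ such that $1/\psi$ is integrable and $\phi/\psi$ is nonincreasing. Then {\rm(F3)} holds. In particular, {\rm(F3)} is equivalent to \eqref{osgood} if $\phi$ is concave or convex near $0$.
\item[(iii)] There is an increasing $\phi$, with $\phi(t)\approx\sqrt t$, that satisfies {\rm(F1)} and {\rm(F2)} but not {\rm(F3)}.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The recursion reads $y_{j+1}=y_j(1-\tau_jg(y_j))$. By (F1), if $y_j$ is a positive solution and $z_0>y_0$, then the solution starting at $z_0$ satisfies $z_j>y_j$ for all $j$. So finitely many terms may be discarded, which gives the first assertion.

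If \eqref{osgood} fails, take $y_j=2^{-j}$ and $\tau_j=1/(2g(y_j))$. Then $\sum\tau_j=\infty$, because $g$ is monotone. The solution with $z_0=2$ satisfies $y_j<z_j\le2\prod_{i<j}(1-\tau_ig(2))\to0$. So (F3) fails.

(ii) Let $y_j<z_j<a$ be two positive solutions, and let $F(t)=\int_0^tdr/\psi(r)$. Fix $j$ and put $d=F(z_j)-F(y_j)>0$. Define $\xi(t)=F^{-1}(F(t)+d)$ for $0<t\le y_j$. Then $\xi(t)>t$, $\xi'=\psi(\xi)/\psi(t)$, and
\[
(\log\xi')'=\frac{\psi'(\xi)-\psi'(t)}{\psi(t)}\le0\quad\text{a.e.}
\]
So $\xi$ is concave. Since $\phi(z_j)/\phi(y_j)\le\psi(z_j)/\psi(y_j)=\xi'(y_j)$, we get
\[
z_{j+1}\ge z_j-\xi'(y_j)(y_j-y_{j+1})\ge\xi(y_{j+1}).
\]
Thus $F(z_j)-F(y_j)$ is nondecreasing in $j$, and $z_j$ does not tend to $0$.

If $\phi$ is concave near $0$ and satisfies \eqref{osgood}, take $\psi=\phi$. If $\phi$ is convex near $0$, then $\phi(0+)>0$ by (F1). In that case $\phi'/\phi$ is bounded above near $0$, and we take $\psi(t)=\sqrt t$.

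(iii) Let $y_j=4^{-j}$, $z_j=(2-2^{-j-1})4^{-j}$ and $\tau_j=2^{-j}$. Then $z_{j+1}<y_j<z_j$. Both sequences solve the recursion if we prescribe
\[
\phi(y_j)=\tfrac34\,2^{-j},\qquad\phi(z_j)=\big(\tfrac32-\tfrac7{16}2^{-j}\big)2^{-j}.
\]
One checks that $\phi(z_{j+1})<\phi(y_j)<\phi(z_j)$ and $g(z_{j+1})>g(y_j)>g(z_j)$. Interpolate linearly, and extend $\phi$ continuously by a multiple of $\sqrt t$ for $t\ge z_0$.
\end{proof}

\begin{corollary}\label{cor}
Let $\A$ be homogeneous. Let $\mu$ range over diffuse measures, or over all nonnegative locally finite measures if $\A$ is uniformly monotone.
\begin{itemize}
\item[(i)] For $f(t)=t^q$, $q\in\R$, solutions of \eqref{main} are unique for all $\sigma,\mu$ if and only if $q<p-1$.
\item[(ii)] If $\phi$ is concave on $(0,\infty)$, solutions are unique for all $\sigma,\mu$ if and only if
\[
\int_0^1\frac{dt}{\phi(t)}<\infty\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\phi(2t)}{\phi(t)}<2 .
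\]
\item[(iii)] Bounded solutions are unique for all $\sigma,\mu$ if and only if {\rm(F1)} and {\rm(F3)} hold.
\item[(iv)] Solutions are unique for all $\mu$ and all compactly supported $\sigma$ if and only if {\rm(F1)} and {\rm(F2)} hold.
\end{itemize}
\end{corollary}

\begin{proof}
Statement (i) and the necessity in (ii) follow from Theorem \ref{thm-main} and Proposition \ref{prop-osgood}. For the sufficiency in (ii), note that $g$ is nonincreasing. If $g(y)=g(z)$ for some $y<z$, then $\phi$ is linear on $(0,z)$, contrary to \eqref{osgood}. This gives (F1), and then (F3). By concavity, for $\lambda>1$,
\[
\frac{\phi(\lambda t)}{\phi(t)}\le1+2(\lambda-1)\Big(1-\frac{\phi(t/2)}{\phi(t)}\Big),
\]
which gives (F2).

The necessity in (iii) and (iv) is shown by the examples in the proof of Theorem \ref{thm-main}. For the sufficiency in (iii), two solutions bounded by $T$ also solve \eqref{main} with $f(\min\{t,T\})$ in place of $f(t)$. In (iv), two solutions are bounded below on $\operatorname{supp}\sigma$ by some $c>0$, so we may replace $f(t)$ with $f(\max\{t,c\})$. In both cases the new nonlinearity satisfies (F1)--(F3).
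\end{proof}

\begin{remark}
For $f(t)=t^{p-1}\log^a(1+1/t)$, conditions {\rm(F1)} and {\rm(F2)} hold exactly when $a>0$. In that case $\phi$ is concave near $0$, and \eqref{osgood} means that $a>p-1$. If instead $f(t)=t^{p-1}(\log t)^{-a}$ for large $t$, then {\rm(F2)} fails for every $a$.

Theorem \ref{thm-comp-f} also gives uniqueness for the right-hand side $\sum_i\sigma_if_i(u)+\mu$, provided that each $f_i/f$ is nonincreasing for one $f$ satisfying {\rm(F1)--(F3)}. This covers the equations with several sub-natural growth terms studied in \cite{HS}.
\end{remark}

We conclude with the criterion for operators that need not be homogeneous.

\begin{theorem}\label{thm-nonhom}
Let $1<p<n$. Problem \eqref{main} has at most one solution for every $\A$ satisfying \eqref{structure} and all diffuse $\sigma,\mu$ if and only if $f$ is nonincreasing and $p\ge n-1$.

Moreover, for any $1<p<n$, if $f$ is nonincreasing and $\sigma,\mu$ are diffuse, then a solution that satisfies \eqref{growth} is the only solution.
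\end{theorem}

\begin{proof}
Let $f$ be nonincreasing. Let $u$ and $v$ be solutions, and suppose that $u$ satisfies \eqref{growth}. By Theorem \ref{thm-growth}, $u\le v$. Hence $\omega[v]\le\omega[u]$, so $v$ also satisfies \eqref{growth}, and $v\le u$. This proves the last assertion. It also proves the sufficiency, since \eqref{growth} is automatic for $p\ge n-1$.

The condition $p\ge n-1$ is necessary by Theorem \ref{thm-example}. Finally, suppose that $f(y)<f(z)$ for some $y<z$. Choose a continuous strictly increasing function $a$ on $[0,\infty)$ with $a(t)\approx t^{p-1}$, $a(y)=f(y)$ and $a(z)=f(z)$. Put $\Gamma_0(x)=|x|^{(p-n)/(p-1)}$ and
\[
\A(x,\xi)=|\nabla\Gamma_0(x)|^{p-1}\,a\Big(\frac{|\xi|}{|\nabla\Gamma_0(x)|}\Big)\frac\xi{|\xi|}.
\]
This is the $\xi$-gradient of a strictly convex function, and it satisfies \eqref{structure}. Let $\sigma=-\Delta_p\min\{\Gamma_0,1\}$, which is a multiple of the surface measure on $\partial B_1$. For $t>0$, the Riesz measure of $t\min\{\Gamma_0,1\}$ is $a(t)\sigma$. The choices $t=y$ and $t=z$ give two solutions of \eqref{main} with $\mu=0$.
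\end{proof}

\end{document}
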